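# On the Kostant–Sekiguchi Correspondence as a Limit of Cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of the theorem of Schmid and Vilonen [SV3, theorem 7.22] which realizes the Kostant–Sekiguchi correspondence by a deformation of cycles. The proof rests on one differential inequality and on the Slodowy slice.

The setting is a real semisimple Lie algebra $\mathfrak g_{\mathbb R}=\mathfrak k_{\mathbb R}\oplus\mathfrak p_{\mathbb R}$, with complexification $\mathfrak g=\mathfrak k\oplus\mathfrak p$. A complex nilpotent orbit $\mathcal O\subset\mathfrak g$ meets $\mathfrak p$ in finitely many orbits of the complex group $K$, and $i\mathfrak g_{\mathbb R}$ in finitely many orbits of the real group $G_{\mathbb R}$. Kostant and Sekiguchi [Se] matched these two finite sets by means of $\mathfrak{sl}_2$-triples. Vergne [Ve], building on work of Kronheimer [Kr], showed that matching orbits are diffeomorphic, and Chen and Nadler [CN] have obtained homeomorphisms of entire nilpotent cones for classical groups. The result that concerns us, theorem 2.8 below, is of a different kind. It says that the flow $\zeta\mapsto\operatorname{Ad}(\exp(t\operatorname{Re}\zeta))\zeta$ carries each $K$-orbit, as $t\to\infty$, to the matching $G_{\mathbb R}$-orbit with multiplicity $+1$. It is an essential step in the proof of the Barbasch–Vogan conjecture [SV2].

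The only earlier proof known to us is the original one, which is divided between [SV2, §6] and [SV3]. It uses the analytic-geometric categories of [DM] to reduce the theorem to counting intersections with a normal slice. It locates the intersection point by an infinite induction, based on a comparison of Taylor coefficients and on the Bott–Morse property of the square norm of Ness' moment map [N]. Transversality and the sign then come from a description of the normal bundle of the core of an orbit, an asymptotic analysis of each weight space, and a separate nondegeneracy argument. None of these steps is needed here.

The main idea is to study a point $\xi+iy$ of the deformed orbit through its imaginary part $y$. We show that a certain quartic polynomial $\Psi$ is nonnegative at $y$, and that $\Psi(y)$ controls the direction of $\xi$. On the Slodowy slice, near its base point, $\Psi$ is negative except along one line in $\mathfrak{sl}(2,\mathbb R)$. This determines the intersection point at once. Our inequalities become equalities at that point, and differentiating them gives transversality. The sign comes from the positivity of the operator $\tanh(t\operatorname{ad}\xi)/\operatorname{ad}\xi$.

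Several ideas are taken from Schmid and Vilonen: to count intersections with a slice, the explicit point (4.2), to combine the minimum of the moment map with Chebyshev's inequality, and to find the sign by comparing limiting tangent spaces and symplectic orientations. Slodowy slices [Sl] have been used before to compute limits of semisimple orbits; see [Ha], which follows Rao and Barbasch. What is new is the form of the inequalities in proposition 3.4, their use on the slice in §4, and the factorization in §5. No lemma of [SV2] or [SV3] is assumed. Beyond textbook material, we use only the facts needed to state the theorem, which are recalled in §2.

## 2. The Sekiguchi correspondence

Let $\theta$ be the Cartan involution, extended complex linearly to $\mathfrak g$, and $B$ a positive multiple of the Killing form. Bars, real parts and imaginary parts refer to the real form $\mathfrak g_{\mathbb R}$. We put $G=\operatorname{Aut}(\mathfrak g)^0$, and write $G_{\mathbb R}$, $K$, $U_{\mathbb R}$ for the connected subgroups with Lie algebras $\mathfrak g_{\mathbb R}$, $\mathfrak k$, $\mathfrak k_{\mathbb R}\oplus i\mathfrak p_{\mathbb R}$. The hermitian inner product

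$$(\zeta_1,\zeta_2)=-B(\zeta_1,\theta\bar\zeta_2)\tag{2.1}$$

is $U_{\mathbb R}$-invariant and agrees with $B$ on $\mathfrak p_{\mathbb R}$. For $x\in\mathfrak g_{\mathbb R}$, the adjoint of $\operatorname{ad}x$ is $-\operatorname{ad}\theta x$.

Fix a nilpotent $G$-orbit $\mathcal O\neq\{0\}$, of complex dimension $2k$; the zero orbit needs no discussion. Its $G$-invariant holomorphic symplectic form is $\sigma([x,\zeta],[x',\zeta])=B(\zeta,[x,x'])$. Equivalently,

$$\sigma([x,\zeta],v)=B(x,v)\qquad(\,x\in\mathfrak g,\ v\in T_\zeta\mathcal O\,).\tag{2.2}$$

We set $\omega=\operatorname{Im}\sigma$. The intersections $\mathcal O\cap\mathfrak p$ and $\mathcal O\cap i\mathfrak g_{\mathbb R}$ are closed submanifolds of $\mathcal O$, of real dimension $2k$, with tangent spaces $T_\zeta\mathcal O\cap\mathfrak p$ and $T_\zeta\mathcal O\cap i\mathfrak g_{\mathbb R}$. Each has finitely many connected components, which are $K$-orbits in the first case [KR] and $G_{\mathbb R}$-orbits in the second. We orient the $K$-orbits by their complex structure. On the $G_{\mathbb R}$-orbits $\omega=\frac1i\sigma$ is symplectic, and we orient them by $\omega^k$. The fundamental classes of these orbits are bases of the Borel–Moore homology groups $\mathrm H^{inf}_{2k}(\mathcal O\cap\mathfrak p,\mathbb Z)$ and $\mathrm H^{inf}_{2k}(\mathcal O\cap i\mathfrak g_{\mathbb R},\mathbb Z)$.

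A *Cayley triple* consists of $e,f,h\in\mathfrak g_{\mathbb R}$ such that

$$[h,e]=2e,\quad[h,f]=-2f,\quad[e,f]=h,\quad\theta e=-f,\quad\theta h=-h.\tag{2.3}$$

By [Se], every $G_{\mathbb R}$-orbit in $\mathcal O\cap i\mathfrak g_{\mathbb R}$ contains $ie$ for some Cayley triple, and

$$G_{\mathbb R}\cdot ie\ \longleftrightarrow\ K\cdot(h+ie+if)\tag{2.4}$$

is a well defined bijection between these orbits and the $K$-orbits in $\mathcal O\cap\mathfrak p$. This is the Sekiguchi correspondence, with the sign convention of [SV3].

For $t\in\mathbb R$, define $f_t:\mathcal O\to\mathcal O$ by

$$f_t(\xi+i\eta)=\exp(t\operatorname{ad}\xi)(\xi+i\eta)=\xi+i\exp(t\operatorname{ad}\xi)\,\eta\qquad(\,\xi,\eta\in\mathfrak g_{\mathbb R}\,).\tag{2.5}$$

These maps preserve real parts, so they form a one parameter group of diffeomorphisms. If $\mathcal O_{\mathfrak p}$ is a $K$-orbit in $\mathcal O\cap\mathfrak p$, then

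$$W=\{\,(t,f_t(\zeta))\mid 0<t<\infty,\ \zeta\in\mathcal O_{\mathfrak p}\,\}\ \cong\ (0,\infty)\times\mathcal O_{\mathfrak p}\tag{2.6}$$

is a closed oriented submanifold of $(0,\infty)\times\mathcal O$. We shall see in corollary 3.5 that

$$\widehat W=W\cup\big(\{\infty\}\times(\mathcal O\cap i\mathfrak g_{\mathbb R})\big)$$

is closed in $(0,\infty]\times\mathcal O$. The limit of the family of cycles is then its boundary at infinity,

$$\lim_{t\to\infty}(f_t)_*[\mathcal O_{\mathfrak p}]=\partial[W],\qquad\partial:\mathrm H^{inf}_{2k+1}(W,\mathbb Z)\to\mathrm H^{inf}_{2k}(\mathcal O\cap i\mathfrak g_{\mathbb R},\mathbb Z).\tag{2.7}$$

Here $\partial$ is the connecting map for the open subset $W\subset\widehat W$, with the sign that makes a constant family its own limit. This is the notion of limit used in [SV3]; for its description as a boundary see [SV1, proposition 3.17] or [FKT, §2.2]. It extends additively to all cycles in $\mathcal O\cap\mathfrak p$.

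**2.8 Theorem** (Schmid–Vilonen). *For every $K$-orbit $\mathcal O_{\mathfrak p}$ in $\mathcal O\cap\mathfrak p$, the limit (2.7) exists and is the fundamental class of the $G_{\mathbb R}$-orbit which corresponds to $\mathcal O_{\mathfrak p}$ under (2.4). Thus $c\mapsto\lim_{t\to\infty}(f_t)_*c$ is the isomorphism*

$$\mathrm H^{inf}_{2k}(\mathcal O\cap\mathfrak p,\mathbb Z)\ \xrightarrow{\ \sim\ }\ \mathrm H^{inf}_{2k}(\mathcal O\cap i\mathfrak g_{\mathbb R},\mathbb Z)$$

*given by the Sekiguchi correspondence.*

The proof is completed in §6. From now on we fix a $K$-orbit $\mathcal O_{\mathfrak p}\subset\mathcal O\cap\mathfrak p$ and a $G_{\mathbb R}$-orbit $\mathcal O_{\mathbb R}\subset\mathcal O\cap i\mathfrak g_{\mathbb R}$, which need not correspond. We also fix a Cayley triple with $ie\in\mathcal O_{\mathbb R}$. The theorem does not depend on the scale of $B$, so we may arrange

$$\|h\|^2=2,\qquad\|e\|^2=\|f\|^2=B(e,f)=1.\tag{2.9}$$

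## 3. The moment map along the flow

We begin with a special case of Ness' lower bound for the moment map [N]. The proof is the usual one from the theory of instability [Ke].

**3.1 Lemma.** *If $\zeta=\xi+i\eta\in\mathcal O\cap\mathfrak p$, with $\xi,\eta\in\mathfrak p_{\mathbb R}$, then $\|\xi\|=\|\eta\|\ne0$ and $\|[\xi,\eta]\|\ge\sqrt2\,\|\xi\|^2$.*

*Proof.* The first assertion holds because $B(\zeta,\zeta)=0$ and $\zeta\neq0$. Let $\mathfrak g_{\ge j}$ be the sum of the eigenspaces of the self-adjoint operator $\operatorname{ad}h$ with eigenvalues $\ge j$. The parabolic subgroup $P$ with Lie algebra $\mathfrak g_{\ge0}$ preserves $\mathfrak g_{\ge2}$, which contains $ie$. Since $G=U_{\mathbb R}P$, there is $u\in U_{\mathbb R}$ with $u^{-1}\zeta\in\mathfrak g_{\ge2}$. The element $h_1=uh$ has norm $\sqrt2$, and

$$4\|\xi\|^2=2\|\zeta\|^2\le([h_1,\zeta],\zeta)=B(h_1,[\zeta,\bar\zeta])\le2\sqrt2\,\|[\xi,\eta]\|.\qquad\square$$

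For $y\in\mathfrak g_{\mathbb R}$ we define

$$\mu(y)=[\theta y,y],\qquad\rho(y)=\sqrt{\|y\|^4-B(y,y)^2},\qquad\Psi(y)=\|\mu(y)\|^2-2\rho(y)^2.\tag{3.2}$$

Thus $\Psi$ is a quartic polynomial, and $\mu(y)\in\mathfrak p_{\mathbb R}$ is the unnormalized moment map. By the invariance of $B$,

$$(\mu(y),\xi)=([\xi,y],y)\qquad(\,\xi\in\mathfrak p_{\mathbb R}\,).\tag{3.3}$$

The next statement controls the length and the direction of the real part of a point of $f_t(\mathcal O_{\mathfrak p})$ in terms of its imaginary part.

**3.4 Proposition.** *Let $t>0$, let $\xi+iy\in f_t(\mathcal O_{\mathfrak p})$, and put $r=\|\xi\|/\sqrt2$. Then $r>0$, and*

a) $\quad 2r^2\cosh(4rt)\le\|y\|^2$;

b) $\quad\|\mu(y)-\rho(y)\,\xi/r\|^2\le\Psi(y)$.

Since $\cosh x\ge x^2/2$, part a) gives $2t\,\|\xi\|^2\le\|y\|$. Hence $\xi\to0$ if $t\to\infty$ while $y$ stays bounded, and we conclude:

**3.5 Corollary.** *The set $\widehat W$ is closed in $(0,\infty]\times\mathcal O$. In particular, the limit (2.7) exists.*

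*Proof of 3.4.* Write $y=\exp(t\operatorname{ad}\xi)\eta$, with $\xi+i\eta\in\mathcal O_{\mathfrak p}$. Let $a_\lambda$ be the square norm of the component of $\eta$ in the $\lambda$-eigenspace of the symmetric operator $\operatorname{ad}\xi$. Since $\theta\xi=-\xi$ and $\theta\eta=-\eta$, we have $a_\lambda=a_{-\lambda}$. Therefore

$$\varphi(\tau)=_{\rm def}\|\exp(\tau\operatorname{ad}\xi)\eta\|^2=\sum_\lambda a_\lambda\cosh(2\lambda\tau).$$

By lemma 3.1, $\varphi(0)=2r^2>0$ and $\varphi''(0)=4\|[\xi,\eta]\|^2\ge32r^4$. Both $\lambda^2$ and $\cosh(2\lambda\tau)$ are nondecreasing functions of $|\lambda|$, which gives Chebyshev's inequality

$$\varphi(0)\varphi''(\tau)-\varphi''(0)\varphi(\tau)=2\sum_{\lambda,\nu}a_\lambda a_\nu(\lambda^2-\nu^2)\big(\cosh(2\lambda\tau)-\cosh(2\nu\tau)\big)\ge0.$$

It follows that $\varphi''\ge16r^2\varphi$. Now $\varphi'(0)=0$, and $\varphi'(\tau)>0$ for $\tau>0$. Multiplying by $2\varphi'$ and integrating from $0$, we obtain

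$$\varphi'(\tau)\ge4r\sqrt{\varphi(\tau)^2-\varphi(0)^2}\qquad(\,\tau\ge0\,).\tag{3.6}$$

Thus $\operatorname{arcosh}(\varphi/\varphi(0))$ has derivative at least $4r$ for $\tau>0$. This proves a).

For b), note that $\varphi(t)=\|y\|^2$ and $\varphi(0)=B(\eta,\eta)=B(y,y)$, and that $\varphi'(t)=2(\mu(y),\xi)$ by (3.3). So (3.6), at $\tau=t$, reads $(\mu(y),\xi/r)\ge2\rho(y)$. Since $\|\xi/r\|^2=2$,

$$\|\mu(y)-\rho(y)\,\xi/r\|^2\le\|\mu(y)\|^2-4\rho(y)^2+2\rho(y)^2=\Psi(y).\qquad\square$$

## 4. The Slodowy slice

Let $\mathfrak s_{\mathbb R}$ be the real span of $e,f,h$. Its orthogonal complement $\mathfrak s_{\mathbb R}^\perp$ in $\mathfrak g_{\mathbb R}$ is stable under $\theta$ and $\operatorname{ad}\mathfrak s_{\mathbb R}$, and is also its complement with respect to $B$. Let $\mathfrak g_{\mathbb R}^f$ be the centralizer of $f$. Since $\operatorname{ad}f$ is the adjoint of $\operatorname{ad}e$, there are orthogonal decompositions

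$$\mathfrak g_{\mathbb R}=[e,\mathfrak g_{\mathbb R}]\oplus\mathfrak g^f_{\mathbb R},\qquad\mathfrak g^f_{\mathbb R}=\mathbb Rf\oplus(\mathfrak g^f_{\mathbb R}\cap\mathfrak s_{\mathbb R}^\perp).\tag{4.1}$$

The affine space $e+\mathfrak g^f_{\mathbb R}$ is the Slodowy slice. We look for points of $f_t(\mathcal O_{\mathfrak p})$ whose imaginary part lies in it.

There is an evident candidate [SV3, (8.28a)]. For $t>0$, let $s=s(t)$ be the unique positive solution of $s\exp(2st)=1$; it tends to $0$ as $t\to\infty$. With $\zeta_0=h+ie+if$, we put

$$p_t=f_t(s\zeta_0)=sh+iy_t,\qquad y_t=e+s^2f.\tag{4.2}$$

Then $p_t\to ie$. Because $[i(e-f),\zeta_0]=-2\zeta_0$ and $i(e-f)\in\mathfrak k$, all positive multiples of $\zeta_0$ lie in $K\cdot\zeta_0$. Hence $p_t\in f_t(\mathcal O_{\mathfrak p})$ if and only if $\mathcal O_{\mathfrak p}$ corresponds to $\mathcal O_{\mathbb R}$. We also record that

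$$\mu(e+af)=(1-a^2)h,\qquad\rho(e+af)=1-a^2\qquad(\,|a|<1\,).\tag{4.3}$$

**4.4 Lemma.** *There are constants $C>0$ and $0<\delta<1$ with the following property. If $y=x+w$, with $x\in\mathfrak s_{\mathbb R}$, $w\in\mathfrak s_{\mathbb R}^\perp$ and $\|y-e\|\le\delta$, then $\rho(y)\ge\frac12$ and*

a) $\quad\Psi(y)\le C\|w\|^2$;

b) $\quad\Psi(y)\le-\|w\|^2\quad$ *if $w\in\mathfrak g^f_{\mathbb R}$.*

*Proof.* The bound on $\rho$ holds for small $\delta$ since $\rho(e)=1$. In terms of the Cartan decomposition $y=y_{\mathfrak k}+y_{\mathfrak p}$,

$$\Psi(y)=4\|[y_{\mathfrak k},y_{\mathfrak p}]\|^2-8\|y_{\mathfrak k}\|^2\|y_{\mathfrak p}\|^2.$$

The element $e-f$ spans $\mathfrak s_{\mathbb R}\cap\mathfrak k_{\mathbb R}$, has square norm $2$, and acts on the plane $\mathfrak s_{\mathbb R}\cap\mathfrak p_{\mathbb R}$ as twice a rotation. So $\Psi$ vanishes on $\mathfrak s_{\mathbb R}$.

The polynomial $\Psi(x+w)$ has no terms linear in $w$ either. Indeed, $\|y\|^2$ and $B(y,y)$ have none, and the part of $\mu(x+w)$ linear in $w$ lies in $\mathfrak s_{\mathbb R}^\perp$, whereas $\mu(x)\in\mathfrak s_{\mathbb R}$. Consequently, for $y$ near $e$,

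$$\Psi(x+w)=Q(w)+O\big(\|y-e\|\,\|w\|^2\big),$$

where $Q(w)$ is the quadratic part of $\Psi(e+w)$. This implies a).

Now suppose $[f,w]=0$. Applying $\theta$ gives $[e,\theta w]=0$, so

$$\mu(e+w)=h+\mu(w),\qquad\|e+w\|^2=1+\|w\|^2,\qquad B(e+w,e+w)=B(w,w).$$

With (3.3), this yields $Q(w)=2([h,w],w)-4\|w\|^2$. The eigenvalues of $\operatorname{ad}h$ on $\mathfrak g^f_{\mathbb R}$ are nonpositive. Thus $Q(w)\le-4\|w\|^2$, and b) holds for small $\delta$. $\square$

We keep this $\delta$ fixed. The following two propositions say that the candidate (4.2) is the only one, and that the deformed orbit is almost parallel to $\mathcal O_{\mathbb R}$ there.

**4.5 Proposition.** *Let $t>0$. If $\xi+iy\in f_t(\mathcal O_{\mathfrak p})$, $y\in e+\mathfrak g^f_{\mathbb R}$ and $\|y-e\|\le\delta$, then $\xi+iy=p_t$.*

**4.6 Proposition.** *If $\mathcal O_{\mathfrak p}$ corresponds to $\mathcal O_{\mathbb R}$, then $T_{p_t}f_t(\mathcal O_{\mathfrak p})\to T_{ie}\mathcal O_{\mathbb R}$ as $t\to\infty$, in the Grassmannian of real $2k$-planes in $\mathfrak g$.*

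*Proof of 4.5.* By (4.1), $y=e+af+w$ with $|a|<1$ and $w\in\mathfrak g^f_{\mathbb R}\cap\mathfrak s_{\mathbb R}^\perp$. Proposition 3.4b and lemma 4.4b give

$$\|\mu(y)-\rho(y)\,\xi/r\|^2\le\Psi(y)\le-\|w\|^2.$$

Hence $w=0$, and $\xi=rh$ by (4.3). The point

$$f_{-t}(\xi+iy)=rh+i\big(\exp(-2rt)\,e+a\exp(2rt)\,f\big)$$

lies in $\mathfrak p$, so the coefficients of $e$ and $f$ agree. Its real and imaginary parts have the same norm, so both coefficients equal $r$. Thus $r=s(t)$ and $a=s^2$. $\square$

*Proof of 4.6.* Take $t$ so large that $s^2<\delta$. We regard $\xi$, $y$ and $r$ as smooth functions on $f_t(\mathcal O_{\mathfrak p})$, and use a dot for the derivative along a given tangent vector at $p_t$.

The map $\mu/\rho$ is Lipschitz on the ball $\|y-e\|\le\delta$, and its value at $y_t$ is $h$ by (4.3). Since $y_t\in\mathfrak s_{\mathbb R}$, the $\mathfrak s_{\mathbb R}^\perp$-component of $y$ has norm at most $\|y-y_t\|$. By proposition 3.4b and lemma 4.4a, near $p_t$ we therefore have

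$$\Big\|\frac\xi r-h\Big\|\le\frac{\sqrt{\Psi(y)}}{\rho(y)}+\Big\|\frac{\mu(y)}{\rho(y)}-h\Big\|\le C_1\|y-y_t\|,$$

with $C_1$ independent of $t$. Both ends vanish at $p_t$, so $\|(\xi/r)^{\displaystyle\cdot}\|\le C_1\|\dot y\|$.

Next, $2s^2\cosh(4st)=1+s^4=\|y_t\|^2$, so 3.4a is an equality at $p_t$. The nonnegative function $\|y\|^2-2r^2\cosh(4rt)$ thus has a critical point there:

$$2(y_t,\dot y)=\big(4s\cosh(4st)+8s^2t\sinh(4st)\big)\,\dot r.$$

The coefficient of $\dot r$ is at least $2\|y_t\|^2/s$, and $\|y_t\|\ge1$. Hence $|\dot r|\le s\|\dot y\|$.

Since $\dot\xi=\dot r\,h+s\,(\xi/r)^{\displaystyle\cdot}$, the two estimates combine to

$$\|\dot\xi\|\le(\sqrt2+C_1)\,s\,\|\dot y\|.$$

As $s\to0$, every accumulation point of the planes $T_{p_t}f_t(\mathcal O_{\mathfrak p})$ is therefore contained in $i\mathfrak g_{\mathbb R}$. It is also contained in $T_{ie}\mathcal O$, because $p_t\to ie$. By dimension it equals $T_{ie}\mathcal O\cap i\mathfrak g_{\mathbb R}=T_{ie}\mathcal O_{\mathbb R}$. The Grassmannian is compact, so the planes converge. $\square$

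## 5. Orientations

It remains to compare the complex orientation of $\mathcal O_{\mathfrak p}$ with the symplectic orientation of $\mathcal O_{\mathbb R}$. For this we remove from the differential of $f_t$ a part which is tangent to $\mathcal O_{\mathfrak p}$.

**5.1 Proposition.** *For $t>0$, the form $\omega$ is nondegenerate on $f_t(\mathcal O_{\mathfrak p})$, and $f_t$ carries the complex orientation of $\mathcal O_{\mathfrak p}$ to the orientation defined by $\omega^k$.*

*Proof.* Fix $\zeta=\xi+i\eta\in\mathcal O_{\mathfrak p}$, and put $T=T_\zeta\mathcal O_{\mathfrak p}=[\mathfrak k,\zeta]$ and $D=\operatorname{ad}\xi$. The quotients below are analytic functions on $\mathbb R$, applied to the symmetric operator $D$. Even functions of $D$ preserve $\mathfrak p_{\mathbb R}$, and odd ones map it to $\mathfrak k_{\mathbb R}$. By the formula for the differential of the exponential map [He, theorem II.1.7], for $v\in T$,

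$$(f_t)_*v=\exp(tD)\Big(v+\Big[\frac{1-\cosh tD}{D}\operatorname{Re}v,\ \zeta\Big]+\Big[\frac{\sinh tD}{D}\operatorname{Re}v,\ \zeta\Big]\Big).\tag{5.2}$$

Let $A_tv$ be the sum of the first two terms inside the parentheses. The second term lies in $[\mathfrak k_{\mathbb R},\zeta]$, so $A_t$ is a real linear endomorphism of $T$. Taking real parts, we find

$$\operatorname{Re}A_tv=\cosh(tD)\operatorname{Re}v.\tag{5.3}$$

If $A_tv=0$, then $\operatorname{Re}v=0$, and hence $v=A_tv=0$. So $A_t$ is invertible for every real $t$. Since $A_0=1$, it preserves orientation.

In view of (5.3), we can rewrite (5.2) as

$$(f_t)_*=\exp(tD)\circ\Lambda\circ A_t,\qquad\Lambda v=v+[R\operatorname{Re}v,\zeta],\qquad R=\frac{\tanh tD}{D}.\tag{5.4}$$

For $t>0$, $R$ is a positive definite symmetric operator on $\mathfrak p_{\mathbb R}$. By (2.2), $\sigma$ vanishes on $[\mathfrak k,\zeta]\subset\mathfrak p$ and on $[\mathfrak p,\zeta]\subset\mathfrak k$. Only the cross terms survive in $\Lambda^*\sigma$:

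$$\sigma(\Lambda v_1,\Lambda v_2)=B(R\operatorname{Re}v_1,v_2)-B(R\operatorname{Re}v_2,v_1).$$

Taking imaginary parts, we obtain

$$(\Lambda^*\omega)(v_1,v_2)=(R\operatorname{Re}v_1,\operatorname{Im}v_2)-(R\operatorname{Im}v_1,\operatorname{Re}v_2).$$

This form is invariant under multiplication by $i$, and for $v\neq0$,

$$(\Lambda^*\omega)(v,iv)=(R\operatorname{Re}v,\operatorname{Re}v)+(R\operatorname{Im}v,\operatorname{Im}v)>0.$$

So $\Lambda^*\omega$ is a positive $(1,1)$-form on $T$. In particular, it is nondegenerate and defines the complex orientation. Since $\exp(tD)\in G$ preserves $\omega$ and $A_t$ preserves orientation, the proposition follows from (5.4). $\square$

## 6. The limit cycle

*Proof of 2.8.* The limit exists by corollary 3.5. Let $m$ be the coefficient of $[\mathcal O_{\mathbb R}]$ in $\partial[W]$. We must show that $m=1$ if $\mathcal O_{\mathfrak p}$ corresponds to $\mathcal O_{\mathbb R}$, and $m=0$ otherwise. We first express $m$ as a mapping degree.

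Let $V=[e,\mathfrak g_{\mathbb R}]$, and for $\zeta\in\mathcal O$ let $q(\zeta)\in V$ be the orthogonal projection of $\operatorname{Im}\zeta-e$. By (4.1), $q(\zeta)=0$ exactly when $\operatorname{Im}\zeta$ lies in the Slodowy slice. The differential of $q$ maps $T_{ie}\mathcal O_{\mathbb R}=iV$ isomorphically onto $V$, and we orient $V$ by this isomorphism. Choose $0<\epsilon\le\delta$ so small that

$$N=\{\,\zeta\in\mathcal O\mid\|\zeta-ie\|\le\epsilon\,\}$$

is compact, that $N\cap i\mathfrak g_{\mathbb R}\subset\mathcal O_{\mathbb R}$, and that $q$ is an orientation preserving open embedding on a neighborhood of $N\cap\mathcal O_{\mathbb R}$ in $\mathcal O_{\mathbb R}$.

The compact set $S=\{\zeta\in\mathcal O\mid\|\zeta-ie\|=\epsilon\}$ contains no point of $i\mathfrak g_{\mathbb R}$ at which $q$ vanishes. Since $\widehat W$ is closed, there are $t_0>0$ and an open ball $\Delta\subset q(N\cap\mathcal O_{\mathbb R})$ about $0$ such that $\widehat W$ contains no point $(t,\zeta)$ with $t>t_0$, $\zeta\in S$ and $q(\zeta)\in\Delta$. The set

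$$Y=\{\,(t,\zeta)\in\widehat W\mid t>t_0,\ \zeta\in N,\ q(\zeta)\in\Delta\,\}$$

is therefore open in $\widehat W$. Because $N$ is compact and $\widehat W$ is closed, the map

$$\pi:Y\longrightarrow(t_0,\infty]\times\Delta,\qquad\pi(t,\zeta)=(t,q(\zeta)),\tag{6.1}$$

is proper. Over $t=\infty$ it is an orientation preserving diffeomorphism from an open subset of $\mathcal O_{\mathbb R}$ onto $\Delta$. Over finite $t$ it is a proper smooth map of oriented manifolds, $W\cap Y\to(t_0,\infty)\times\Delta$, of some degree $d$. The connecting map $\partial$ commutes with restriction to open subsets and with proper push-forward, so

$$m\,[\Delta]=\pi_*\partial[W\cap Y]=\partial\,\pi_*[W\cap Y]=d\ \partial\big[(t_0,\infty)\times\Delta\big]=d\,[\Delta].\tag{6.2}$$

Thus $m=d$. We compute $d$ over the point $(t,0)$, with $t$ large and finite. By proposition 4.5, the only possible preimage is $(t,p_t)$.

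If the two orbits do not correspond, then $p_t\notin f_t(\mathcal O_{\mathfrak p})$. The fiber is empty, and $d=0$.

If they do correspond, the fiber consists of $(t,p_t)$, since $p_t\to ie$. The differential of $\pi$ there is block triangular. Its diagonal blocks are $1$ and the restriction of $q_*$ to $T_{p_t}f_t(\mathcal O_{\mathfrak p})$. By proposition 4.6 these planes converge to $T_{ie}\mathcal O_{\mathbb R}$. By proposition 5.1 they are oriented by $\omega^k$, which is nonzero on the limit and defines its orientation. So they converge as oriented planes, and for large $t$ the map $q_*$ restricts to an orientation preserving isomorphism onto $V$. Hence $(t,0)$ is a regular value with one preimage, of sign $+1$, and $d=1$. $\square$
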